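\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Heis}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\w}{\mathfrak w}
\newcommand{\Kl}{\mathbb K\mathbin{\widetilde\times}\R}
\newcommand{\wM}{\widetilde M}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Heisenberg quasiregularly elliptic $3$-manifolds are tame}
\author{Claude}
\date{Autonomous unpublished manuscript}
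\keywords{Quasiregular mapping, Heisenberg group, open $3$-manifold, tameness, capacity, simplicial volume, Thurston norm}

\begin{document}

\begin{abstract}
F\"assler, Lukyanenko and Tyson proved that if a sub-Riemannian $3$-manifold $M$ receives a nonconstant quasiregular mapping from the Heisenberg group, then the finitely generated subgroups of $\pi_1(M)$ have growth rate at most $4$. Under the same hypothesis we show that $M$ is the interior of a compact manifold. In particular, $\pi_1(M)$ is finitely generated. If $M$ is open, it is a spherical space form with finitely many punctures, or one of $\Sp^1\times\R^2$, $T^2\times\R$ and the orientable line bundle over the Klein bottle. The last three all occur. The proof also gives the complete list of open $3$-manifolds that are quasiregularly elliptic in the Euclidean sense.

The main tool is an upper bound for a relative simplicial volume by a conformal capacity, with a constant that does not depend on the metric of $M$.
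\end{abstract}

\maketitle

\section{Introduction}

The fundamental group comes close to determining a closed $3$-manifold, but it says little about an open one. The Whitehead manifold is contractible and is not $\R^3$. There are open $3$-manifolds with group $\Z$ and universal cover $\R^3$ that are not solid tori \cite{ST}. The complement of the standard dyadic solenoid in $\Sp^3$ has group $\Z[1/2]$, whose finitely generated subgroups are all cyclic. None of these manifolds is \emph{tame}, that is, homeomorphic to the interior of a compact manifold.

The classical obstruction to the existence of quasiregular mappings measures the growth of the fundamental group, so it cannot tell these spaces from $\R^3$ or $\Sp^1\times\R^2$. In this paper we show that a quasiregular mapping from the Heisenberg group excludes all such behavior at infinity, whatever the metric on the target. We first recall what is known.

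\subsection{Euclidean quasiregular ellipticity}
An oriented $n$-manifold is \emph{quasiregularly elliptic} if, for some Riemannian metric, it receives a nonconstant quasiregular mapping from $\R^n$. By work of Jormakka \cite{Jo} and geometrization, the closed $3$-dimensional examples are those covered by $\Sp^3$, $\Sp^2\times\Sp^1$ or $T^3$.

An open elliptic manifold has finitely many ends, by Holopainen and Rickman \cite{HR}, and Rickman \cite{Ri85} showed that $\Sp^3$ minus any finite set is elliptic. Pankka and Rajala \cite{PR} extended Varopoulos' growth bound to open manifolds and determined the elliptic complements of smooth links. Their bound concerns finitely generated subgroups, and so leaves room for groups such as $\mathbb Q$; see the discussion by Manin and Prywes \cite{MP}. The closest earlier work on wild ends is that of Pankka, Rajala and Wu \cite{PRW}, who studied the ellipticity question for the Whitehead manifold and related decomposition spaces.

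\subsection{Heisenberg quasiregular ellipticity}
Let $\Heis$ be the first Heisenberg group with its standard sub-Riemannian structure. A $3$-manifold is \emph{Heisenberg quasiregularly elliptic} if, for some equiregular sub-Riemannian structure, it receives a nonconstant quasiregular mapping from $\Heis$. Heinonen and Holopainen \cite{HH} proved a Picard theorem for self-maps of $\Heis$. The main theorem of F\"assler, Lukyanenko and Tyson \cite{FLT} states that every finitely generated subgroup of the fundamental group of an elliptic $3$-manifold has growth rate at most $4$. They deduced that the unknot and the Hopf link are the only nonempty smooth links with elliptic complement. Our first result replaces smooth links by arbitrary compact sets.

\begin{thm}\label{t:compl}
Let $L\subsetneq\Sp^3$ be a compact set with connected complement.
\begin{itemize}
\item If $\Sp^3\setminus L$ is Heisenberg quasiregularly elliptic, then it is homeomorphic to the complement of a finite set, of the smooth unknot, or of the smooth Hopf link.
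\item If $L$ is a nonempty link, tame or wild, then $\Sp^3\setminus L$ is Heisenberg quasiregularly elliptic if and only if it is homeomorphic to $\Sp^1\times\R^2$ or $T^2\times\R$.
\end{itemize}
\end{thm}

This follows from our main theorem. We write $\Kl$ for the line bundle over the Klein bottle whose total space is orientable.

\begin{thm}\label{t:main}
Let $M$ be an equiregular sub-Riemannian $3$-manifold, and suppose that there is a nonconstant quasiregular mapping $f:\Heis\to M$. Then $M$ is tame, and $\pi_1(M)$ is a finitely generated group of growth rate at most $4$. If $M$ is not closed, then it is homeomorphic to
\begin{enumerate}[\rm(a)]
\item a spherical space form with a nonempty finite set removed, or
\item one of $\Sp^1\times\R^2$, $T^2\times\R$ and $\Kl$.
\end{enumerate}
An open $3$-manifold with infinite fundamental group is Heisenberg quasiregularly elliptic if and only if it appears in {\rm(b)}.
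\end{thm}

We assume neither completeness, nor bounded geometry, nor finite generation. The argument applies to mappings from $\R^3$ as well, and there Rickman's construction supplies the whole converse.

\begin{thm}\label{t:eucl}
An open oriented $3$-manifold is quasiregularly elliptic in the Euclidean sense if and only if it is homeomorphic to a manifold in {\rm(a)} or {\rm(b)}.
\end{thm}

\begin{remark}
We do not decide which manifolds in (a), other than $\R^3$, are Heisenberg quasiregularly elliptic. That question asks for a counterpart of Rickman's construction in $\Heis$. For closed $M$, Theorem \ref{t:main} adds nothing to \cite{FLT}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:compl}, assuming Theorem \ref{t:main}]
The Klein bottle does not embed in $\Sp^3$. By the Schoenflies theorem, neither does a punctured space form with nontrivial fundamental group. This gives the first statement. A link complement has infinite first homology by Alexander duality, which gives the second.
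\end{proof}

\subsection{Outline of the proof of Theorem \ref{t:main}}
The steps are numbered by the subsections in which they are carried out.
\begin{enumerate}
\item[\ref{ss:ends}.] Every cover of $M$ has finitely many ends.
\item[\ref{ss:vol}.] Pushing forward a Whitney decomposition, we bound a relative simplicial volume by a capacity. By Gabai's theorem, the plates of a condenser of small capacity are then separated by spheres and tori.
\item[\ref{ss:top}.] This proves the theorem unless $M$ is an increasing union of solid tori with $\pi_1(M)\ne1$.
\item[\ref{ss:scales}.] In that case we choose solid tori whose capacities decay geometrically.
\item[\ref{ss:lifts}.] Two nearby lifts of one curve span an annulus. Hence each layer between consecutive solid tori is a product or a cable space.
\item[\ref{ss:noncoll}.] If the lift of $f$ to $\wM$ has bounded multiplicity at all large scales, the slopes of these annuli change too slowly to allow infinitely many cable spaces.
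\item[\ref{ss:coll}.] High multiplicity at one scale forces high multiplicity at all sufficiently large scales, and this too excludes cable spaces.
\end{enumerate}

Several ideas are borrowed. The choice of a good radius in \ref{ss:vol} is Ahlfors' length--area method, and the volume cocycle in \ref{ss:top} is that of Gromov and Thurston \cite{Th}. Bargagnati and Frigerio \cite{BF} showed that simplicial volume distinguishes $\R^3$ from the other contractible $3$-manifolds. The stabilization of slopes in \ref{ss:noncoll} is in the spirit of the finite generation theorems of Bowditch \cite{Bo} and Pan \cite{Pan}, which are proved under curvature hypotheses.

\subsection*{Structure of the paper}
Section \ref{s:ex} gives the examples, Section \ref{s:prelim} the analytic background, and Section \ref{s:main} the proofs of Theorems \ref{t:main} and \ref{t:eucl}. Two lemmas on singular chains are kept for Appendix \ref{app}.

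\section{Examples}\label{s:ex}

We identify $\Heis$ with $\R^3$, with the product
\[
(x,y,t)*(x',y',t')=(x+x',\,y+y',\,t+t'-2xy'+2yx').
\]

\begin{example}[Isometric quotients]\label{ex:quot}
A quotient of $\Heis$ by a free and proper isometric action is elliptic. As observed in \cite[\S2.2]{FLT}, left translation by $(0,0,1)$ yields $\Sp^1\times\R^2$, and together with left translation by $(0,1,0)$ it yields $T^2\times\R$. Now consider the isometries
\[
a(x,y,t)=(1,0,0)*(x,-y,-t),\qquad b(x,y,t)=(x,y,t+1).
\]
In the coordinates $(x,y,s)$, where $s=t+2xy$, they read $(x+1,-y,-s)$ and $(x,y,s+1)$. So $\langle a,b\rangle$ acts freely and properly, with quotient $\Kl$.
\end{example}

\begin{example}[Towers of cables]
Give a solid torus $V'$ a Seifert fibration with an exceptional fiber of order $p\ge2$, and let $V\subset\inte V'$ be a fibered neighborhood of a regular fiber. Then $V'\setminus\inte V$ is called a \emph{cable space}. Its fiber is a longitude of $V$ and winds $p$ times around $V'$. Iterating, one obtains increasing unions of solid tori whose fundamental groups are infinitely generated subgroups of $\mathbb Q$. These manifolds have universal cover $\R^3$ and their layers carry no hyperbolic volume. They are the hardest ones to exclude.
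\end{example}

\section{Quasiregular mappings: preliminaries}\label{s:prelim}

\subsection{Conventions and standard facts}
Throughout, $M$ is a connected sub-Riemannian contact $3$-manifold without boundary. It is orientable, and $|E|$ denotes Popp measure. The mapping $f:\Heis\to M$ is nonconstant and $K$-quasiregular as in \cite[\S3.2]{FLT}: it is continuous and weakly contact, it has weak horizontal derivatives in $L^4_{loc}$, and $\|D_Hf\|\le K\ell[D_Hf]$ almost everywhere, where $\ell$ is the least singular value. A lift of $f$ to a cover of $M$ has the same properties, so our general statements apply to all covers.

We write $Q=4$. Balls in $\Heis$ refer to the Kor\'anyi distance $d$. They are convex subsets of $\R^3$, and left translations and dilations are affine. A \emph{test function} is a continuous function in $HW^{1,Q}_{loc}$, and $\nabla$ is the horizontal gradient. Put
\[
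\E(u)=\int|\nabla u|^Q,\qquad
\capa(E_0,E_1)=\inf\{\E(u):u|_{E_0}=0,\ u|_{E_1}=1\}.
\]
If $u\ge0$ is a test function, so is the function obtained by setting $u$ equal to $0$ on some of the components of $\{u>0\}$. A closed set is \emph{long} if it has no compact component.

The local theory reduces, through Darboux charts, to that in $\Heis$; see \cite{Da,HH} and \cite[\S3.3]{FLT}. We use the following facts.
\begin{enumerate}
\item[(Q1)] The map $f$ is discrete, open and, for a suitable orientation, sense-preserving. It maps null sets to null sets, its branch set is null, and the area formula holds with the almost everywhere positive Jacobian $(\det D_Hf)^2$. Let $n(E,y)=n_f(E,y)$ count the preimages of $y$ in $E$ with their local indices $i(x,f)$. For test functions $u$,
\begin{equation}\label{e:pull}
\int_E|\nabla(u\circ f)|^Q\le K^2\int_M n(E,y)|\nabla u(y)|^Q\,dy .
\end{equation}
If $Y$ is a domain, a relatively compact component of $f^{-1}(Y)$ covers $Y$ with constant positive multiplicity.
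\item[(Q2)] For $\varphi\in C_0^\infty$, the function $f_*\varphi(y)=\sum_{f(x)=y}i(x,f)\varphi(x)$ is a compactly supported test function \cite[\S4.7]{FLT}.
\item[(Q3)] Outside a family of zero $Q$-modulus, a rectifiable curve $c$ which starts at a point $y$ that is not a branch value has maximal lifts $\alpha_x$ starting at the points $x\in f^{-1}(y)$, as follows. They are locally absolutely continuous in the arclength of $c$, they are pairwise distinct at almost every time, and $|\alpha_x'|\le|c'|/\ell[D_Hf(\alpha_x)]$. This combines path lifting \cite[II.3]{Ri93} with Poletsky's lemma \cite[II.5]{Ri93}, \cite[\S3]{MV}.
\end{enumerate}

We also need some consequences of the Poincar\'e inequality. Here $u_G$ is the mean of $u$ over $G$, \emph{content} means Hausdorff $1$-content, and $Q'=Q-\frac12$.
\begin{enumerate}
\item[(P)] For compact $D\subset M$ there is a compact $D'$ such that $\int_D|u-u_G|^Q\le C\int_{D'}|\nabla u|^Q$ for $G\subset D$. The constant depends only on $D$ and a lower bound for $|G|$.
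\item[(L1)] There is $\lambda_0\ge1$ with the following property \cite[Theorem 5.9]{HK}. If $B\subset\Heis$ has radius $r$, and both $B\cap\{u\le0\}$ and $B\cap\{u\ge1\}$ have content at least $\theta r$, then
\[
r^{Q'-Q}\int_{\lambda_0B}|\nabla u|^{Q'}\ge c(\theta)>0,
\]
and hence $\int_{\lambda_0B}|\nabla u|^{Q}\ge c'(\theta)>0$. The same holds, with other constants, for small balls centered in a compact subset of $M$.
\item[(L2)] If $u=0$ and $u=1$ on two long subsets of $\Heis$ that both meet $B(x,r)$, then $\int_{B(x,R)}|\nabla u|^Q\ge c\log(R/r)-C$. This follows from \cite[Theorem 3.6]{HK}, since the curves leaving $B(x,R)$ from $B(x,R/2)$ have bounded modulus.
\item[(L3)] If $\E(u_j)\to0$ on $M$, then the content of $D\cap\{|u_j-(u_j)_G|\ge\eta\}$ tends to $0$, for all compact $D$ and $G$ with $|G|>0$ and all $\eta>0$. This follows from (P) and (L1).
\end{enumerate}
We fix $\lambda=20\lambda_0$. Finally, the capacity of a condenser equals the modulus of the family of curves joining its plates; see \cite[Proposition 2.17]{HK}.

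\subsection{The counting function}

\begin{lemma}\label{l:long}
The preimage under $f$ of a long set $Z$ is long.
\end{lemma}

\begin{proof}
A compact component of $f^{-1}(Z)$ has a compact relatively open neighborhood in $f^{-1}(Z)$. The image of this neighborhood is compact and open in $Z$, so it contains a component of $Z$.
\end{proof}

For $0\le\varphi\in C_0^\infty$ put $\psi_\varphi=(f_*\varphi^Q)^{1/Q}$. By (Q2) and H\"older's inequality,
\[
|\nabla\psi_\varphi(y)|^Q\le\sum_{f(x)=y}|\nabla\varphi(x)|^Q\,\ell[D_Hf(x)]^{-Q}
\]
almost everywhere. Thus $\E(\psi_\varphi)\le K^2\E(\varphi)$. For a ball $B$, take for $\varphi$ a translated and dilated copy of a fixed cutoff, equal to $1$ on $B$ and supported in $2B$. We obtain a test function $\psi_B$, compactly supported in $f(2B)$, with
\begin{equation}\label{e:psi}
n(B,\cdot)\le\psi_B^Q\le n(2B,\cdot),\qquad \E(\psi_B)\le C(K).
\end{equation}
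This construction only requires $f$ to be defined on $2B$.

\begin{lemma}\label{l:diam}
If $N\subset M$ is compact and $f(2B)\subset N$, then $(\diam f(B))^Q\le C(K,N)\,|f(2B)|$.
\end{lemma}

\begin{proof}
Take a ball $B'$ centered in $f(B)$ whose radius $s$ is a small fixed multiple of $\diam f(B)$. We may assume $|f(2B)|\le|B'|/2$. Then $\{\psi_B=0\}$ and $\{\psi_B\ge1\}$ both have content at least $cs$ in $B'$. By (L1), H\"older's inequality and \eqref{e:psi}, $s^{Q-Q'}\le C|f(2B)|^{1-Q'/Q}$.
\end{proof}

Given a compact set $G\subset M$ of positive measure, let $\nu(E)$ be the mean of $n(E,\cdot)$ over $G$. This is a locally finite, absolutely continuous measure on $\Heis$. Part (b) below is a form of Rickman's hunting lemma; compare \cite{BP}.

\begin{lemma}\label{l:hunt}
\begin{enumerate}[\rm(a)]
\item We have $n(\Heis,y)=\nu(\Heis)\in(0,\infty]$ for almost every $y$. Moreover, $M$ is parabolic: for every compact set there are compactly supported test functions of arbitrarily small energy that equal $1$ on it.
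\item If $\nu(\Heis)=\infty$, then for all $A>0$ and $\beta\ge1$ there is a ball $B$ with $\nu(B)=A$ and $\nu(\beta B)\le C(\beta)A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose cutoffs $\varphi_j\uparrow1$ with $\E(\varphi_j)\to0$. Then $\psi_{\varphi_j}\uparrow n(\Heis,\cdot)^{1/Q}$. By (P) the limit is constant almost everywhere, and it is positive because $f$ is open. The functions $\psi_{\varphi_j}/(\psi_{\varphi_j})_G$ tend to $1$ in $L^Q_{loc}$ and their energies tend to $0$. A fixed cutoff makes them equal to $1$ on a given compact set.

(b) The function $r(x)=\inf\{r:\nu(B(x,r))\ge A\}$ is positive and $1$-Lipschitz. There is a point $x$ such that $r\ge r(x)/2$ on $B(x,\beta r(x))$, for otherwise we could construct a convergent sequence along which $r\to0$. Cover this ball by $C(\beta)$ balls of radius $r(x)/2$ centered in it.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

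In view of \cite{FLT}, we assume from now on that $M$ is open. For the standard theorems on $3$-manifolds, including geometrization, we refer to \cite{AFW}.

\subsection{The number of ends}\label{ss:ends}
The following is the sub-Riemannian version of the theorem of Holopainen and Rickman \cite{HR}.

\begin{prop}\label{p:ends}
The manifold $M$ has at most $q(K)<\infty$ ends.
\end{prop}

\begin{proof}
Let a compact set $D$ separate $q\ge2$ ends. There is a smooth function $u$, locally constant outside a compact set, which equals $0$ near one end and $1$ near another. By Lemma \ref{l:long} and (L2), $u\circ f$ has infinite energy. Hence $\nu(\Heis)=\infty$.

For large $A$ choose a ball $B$, of radius $r$, with $\nu(B)=A$ and $\nu(8B)\le CA$. Put
\[
t=\psi_B/(\psi_{4B}+A^{1/Q}).
\]
By \eqref{e:pull} and \eqref{e:psi}, $\int_{4B}|\nabla(t\circ f)|^Q\le C(K)$. Apply (P) and (L3) to $A^{-1/Q}\psi_B$ and $A^{-1/Q}\psi_{4B}$. For an absolute constant $c>0$, the part of $\{t\le c\}$ in a compact neighborhood of $D$ has content tending to $0$ as $A\to\infty$. So for large $A$ our ends lie in distinct components $Y_1,\dots,Y_q$ of $\{t\le c\}$.

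Let $Z_i\subset Y_i$ be the component of $\{t=0\}$ containing the $i$th end. It is long, and a boundary point of $Z_i$ has the form $f(x_i)$ with $x_i\in\overline{2B}$. The test function $(1-t/c)\mathbf 1_{Y_i}$ equals $1$ on $Z_i$ and $0$ on the other $Z_j$. By (L2), the points $x_i$ are $\delta(K)r$-separated. This bounds $q$.
\end{proof}

\subsection{Capacity and simplicial volume}\label{ss:vol}
Let $N\subset M$ and $W\subset\inte N$ be compact smooth domains, with $W$ connected. We denote by $\|N|W\|$ the $\ell^1$-seminorm of the orientation class in $H_3(N,N\setminus W;\R)\cong\R$.

\begin{prop}\label{p:vol}
Let $Z=M\setminus\inte N$. Suppose that $Z$ is long, or that $N$ is connected and $\pi_2(N)=0$. Then
\[
\|N|W\|\le C(K)\capa(Z,W).
\]
\end{prop}

\begin{proof}
Let $\zeta$ be a smooth function, equal to $0$ on $Z$ and to $1$ on a compact connected neighborhood $W'$ of $W$. By truncation and smoothing, it suffices to show $\|N|W\|\lesssim\E(\zeta)$. In this proof the constants in $\lesssim$ depend only on $K$, whereas $O(\cdot)$ and $o(\cdot)$ may also depend on $N,W,W',\zeta$. Define $\nu$ by averaging over $W$, and put
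\[
X_0=f^{-1}(Z),\qquad X_1=f^{-1}(W'),\qquad \Delta(x)=\dist(x,X_0).
\]

\emph{Step 1: counting Whitney balls.}
Every sphere centered in $X_0$ meets $X_0$. If $Z$ is long, this is Lemma \ref{l:long}. If $\pi_2(N)=0$, the image of a sphere missing $X_0$ bounds in $\inte N$. Together with the image of the enclosed ball, this would give a $3$-cycle of positive degree in the open manifold $M$, which is impossible.

We may also assume that every sphere centered at $x\in X_1$, of radius less than $\Delta(x)$, meets $X_1$. Otherwise $f$ gives a map $(B^3,\Sp^2)\to(N,N\setminus W)$ of positive degree. Since $(B^3,\Sp^2)$ has self-maps of degree $2$, we would have $\|N|W\|=0$.

Let $\Sigma=\{x:\dist(x,X_1)<\Delta(x)/2\}$ and $\w(E)=\int_{E\cap\Sigma}\Delta^{-Q}$. For $x\in\Sigma$, both $X_0$ and $X_1$ have content at least $\Delta(x)/2$ in $B(x,2\Delta(x))$. By (L1), $\Delta(x)^{-Q'}$ is at most a constant times the maximal function of $|\nabla(\zeta\circ f)|^{Q'}$ at $x$. The maximal theorem in $L^{Q/Q'}$ gives
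\begin{equation}\label{e:count}
\w(4B_*)\lesssim\int_{\lambda B_*}|\nabla(\zeta\circ f)|^Q\qquad\text{whenever $2B_*$ meets $X_0$.}
\end{equation}

\emph{Step 2: choice of a ball.}
Suppose first that $\nu(\Heis)=\infty$. Take balls $B_*=B(x_0,r)$ with $\nu(B_*)\to\infty$ and $\nu(2\lambda B_*)\lesssim\nu(B_*)$. By \eqref{e:psi} and (P), $2B_*$ eventually meets $X_0$, and the right side of \eqref{e:count} is $\lesssim\nu(B_*)\E(\zeta)+O(1)$. For $2r<t<3r$ put
\[
\Xi=\{x\in4B_*:|d(x,x_0)-t|\le2\Delta(x)\}.
\]
The mean of $\w(\Xi)$ over $t$ is at most $4r^{-1}\int_{\Sigma\cap4B_*}\Delta^{1-Q}\lesssim\w(4B_*)^{1-1/Q}$. So we can choose $t$ such that $B=B(x_0,t)$ and $A=\nu(B)$ satisfy
\begin{equation}\label{e:ball}
\w(B)\lesssim A\,\E(\zeta)+o(A),\qquad \w(\Xi)=o(A).
\end{equation}
If $\nu(\Heis)<\infty$, then \eqref{e:count} gives $\w(\Heis)\lesssim\nu(\Heis)\E(\zeta)$, and \eqref{e:ball} holds for concentric balls exhausting $\Heis$.

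\emph{Step 3: the decomposition.}
Apply Lemma \ref{l:whitney} to $\Omega=B\setminus X_0$ and $\varrho(x)=\min\{\Delta(x),t-d(x,x_0)\}$. We get balls $B_i=B(x_i,\varrho(x_i)/100)$, a partition of unity $(\varphi_i)$, and a cycle $z$. Call $B_i$ \emph{active} if $10B_i$ meets $X_1$. Call it \emph{inner} if $\varrho(x_i)=\Delta(x_i)$, and \emph{outer} otherwise. Put $s_i=\diam f(10B_i)$.

An active inner ball lies in $\Sigma$ and has $\w(B_i)\gtrsim1$. If moreover $10B_i$ contains the center of an outer ball, then $B_i\subset\Xi$. Thus
\begin{equation}\label{e:inner}
\begin{gathered}
\#\{\text{active inner }B_i\}\lesssim\w(B),\\
\#\{\text{active inner }B_i:10B_i\text{ contains an outer center}\}=o(A).
\end{gathered}
\end{equation}
We claim that
\begin{equation}\label{e:outer}
\sum_{B_i\text{ active and outer}}s_i^Q=o(A).
\end{equation}
Let $\mu_f(E)=\int_Nn(E,y)\,dy$. The function $\psi_{B(x,\Delta(x)/2)}$ vanishes on $Z$, so (P) gives $\mu_f(B(x,\Delta(x)/2))=O(1)$. If $x\in20B_i$ with $B_i$ active and outer, then $B(x,\Delta(x)/20)\subset\Sigma\cap\Xi$, and this ball has $\w$-measure $\gtrsim1$. By the $5r$-covering lemma, the union of these balls $20B_i$ has $\mu_f$-measure $O(\w(\Xi))$. Lemma \ref{l:diam} and bounded overlap now give \eqref{e:outer}.

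\emph{Step 4: construction of a cycle.}
Embed $M$ in a Euclidean space, and let $\Pi$ be a smooth retraction of a neighborhood onto $M$. Fix a small $\varepsilon>0$, independent of $B$. Call $B_i$ \emph{small} if $s_i<\varepsilon$, and \emph{large} otherwise. On $\Omega$ define
\[
g=\Pi\Big(\sum_{B_i\text{ small}}\varphi_i\,f(x_i)+\sum_{B_i\text{ large}}\varphi_i\,f\Big).
\]
For small $\varepsilon$, the map $g$ takes values in the union $N'$ of $N$ and a collar, and $g(\Omega\setminus X_1)$ misses a fixed neighborhood of $W$. Note that $\|N'|W\|=\|N|W\|$. Since $f$ is uniformly continuous on $\overline B$, we have $g-f\to0$ at $\partial\Omega$. So $g$ is homotopic to $f$ relative to $\partial\Omega$, and
\begin{equation}\label{e:deg}
\deg(g,\Omega,y)=n(B,y)\qquad\text{for almost every }y\in W.
\end{equation}

Consider the simplices of $z$ that meet $X_1$. If such a simplex meets $B_j$, then it lies in $10B_j$, so $B_j$ is active. Let $z_1$ be the part of $z$ formed by those that meet an inner or a large ball, and let $z_2$ be formed by the others. By \eqref{e:outer} there are $o(A)$ large active outer balls. Hence
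\[
\|z_1\|_1\lesssim A\,\E(\zeta)+o(A).
\]

Let $\sigma$ be a simplex of $z_2$ and $x_i$ one of its vertices. On $\sigma$ we have $g=\Pi(\sum\varphi_jf(x_j))$, with all $x_j\in10B_i$. So $g\circ\sigma$ is $O(1)$-Lipschitz. By the ball--box theorem, the vectors $f(x_j)-f(x_i)$ have length $O(s_i)$ and lie within $O(s_i^2)$ of the contact plane at $f(x_i)$. The Jacobian of $g\circ\sigma$ is therefore $O(s_i^Q)$, and $g_\#z_2$ has total volume $o(A)$ by \eqref{e:outer}. In view of \eqref{e:deg}, the mean degree of $g_\#z_1$ over $W$ is $A+o(A)$.

Finally, a face occurring in $\partial z_1$ either misses $X_1$ or is shared with a simplex of $z_2$. In the second case its vertices are outer centers, and there are $o(A)$ such faces by \eqref{e:inner} and \eqref{e:outer}. Lemma \ref{l:close}, applied to the chains $A^{-1}g_\#z_1$, finishes the proof.
\end{proof}

\begin{cor}\label{c:genus}
Let $D\subset M$ be a continuum, and let $Z$ be a long set, disjoint from $D$, with relatively compact complement. There is a compact connected smooth domain $V$ such that $D\subset\inte V$, $V\cap Z=\emptyset$, the set $M\setminus\inte V$ is long, and each component of $\partial V$ has genus at most $1+C(K)\capa(Z,D)$.
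\end{cor}

\begin{proof}
Take a smooth, nearly optimal $\zeta$, and regular values $t_1,t_2$ near $\frac13$ and $\frac23$. Let $W$ be the component of $\{\zeta\ge t_2\}$ containing $D$. Let $M\setminus\inte N$ be the union of the noncompact components of $\{\zeta\le t_1\}$. Then $\|N|W\|\le C(K)\E(\zeta)$.

Taking boundaries of relative cycles shows that $[\partial N]\in H_2(N\setminus\inte W)$ has $\ell^1$-seminorm at most $4\|N|W\|$. In a compact oriented $3$-manifold this seminorm is twice the Thurston norm \cite[Corollary 6.18]{Ga}. So the class is represented by an embedded surface whose components have genus at most $1+\|N|W\|$. This surface separates $W$ from $Z$. Remove a thin open neighborhood of it, take the component containing $W$, and fill in the relatively compact complementary components.
\end{proof}

By parabolicity, $M$ is therefore exhausted by compact connected domains with long complements, bounded by spheres and tori.

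\subsection{Topology and covering theory}\label{ss:top}
Recall that a compressible torus in an irreducible $3$-manifold bounds a solid torus or lies in a ball.

\begin{lemma}\label{l:cable}
Let $V\subset\inte V'$ be solid tori such that $V$ lies in no ball of $V'$, and let $W=V'\setminus\inte V$.
\begin{enumerate}[\rm(a)]
\item If the JSJ decomposition of $W$ has no hyperbolic piece, then $\pi_1(V)\to\pi_1(V')$ is injective.
\item Suppose that a singular annulus in $W$ joins $\partial V$ to $\partial V'$, and that its core is essential in $V'$. Then either $W\cong T^2\times[0,1]$, or $W$ is a cable space and the core is a power of the fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
The manifold $W$ is irreducible and has incompressible boundary. Suppose first that one Seifert piece $P$ contains both boundary tori. If its fiber is a meridian of $V$, then a vertical annulus extends a meridian disc of $V$ to one of $V'$, and $\pi_1(V)\to\pi_1(V')$ is an isomorphism. Otherwise the fibration extends over $V$. A boundary torus of $P\cup V$ other than $\partial V'$ would be incompressible on both sides, and hence in $V'$. So $P\cup V=V'$, and $W$ is a product or a cable space. In both cases $\pi_1(V)$ injects.

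For (a), each JSJ torus separating $\partial V$ from $\partial V'$ bounds a solid torus containing $V$. Apply the preceding paragraph to consecutive ones.

For (b), the enclosing theorem \cite{JS} deforms the annulus into a Seifert piece containing both boundary tori. Unless $W$ is a product, this piece has a hyperbolic base. Conjugates of its distinct peripheral subgroups then meet only in the fiber subgroup. So the core is a power of the fiber, and the fiber is not a meridian of $V$.
\end{proof}

\begin{prop}\label{p:sc}
If $M$ is simply connected, then it is $\Sp^3$ minus a finite set.
\end{prop}

\begin{proof}
By Proposition \ref{p:ends} and the sphere theorem, $M$ is a finite connected sum of simply connected one-ended manifolds. Each summand $Y$ is contractible and irreducible. Suppose that $Y\not\cong\R^3$. Then some compact subset of $Y$ lies in no ball \cite{Br}. The end of $Y$ is an end of $M$, so $Y$ is exhausted by compact domains, each bounded by a single sphere or torus. All large ones are solid tori. Number them $V_0\subset V_1\subset\cdots$, where $V_0$ lies in no ball and $Y\setminus\inte V_0\subset M$.

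For $0<j<l<J$ put $N=V_J\setminus\inte V_0$ and $W=V_l\setminus\inte V_j$. Then $\pi_2(N)=0$ and $\partial W$ is incompressible in $N$. Given $\varepsilon>0$, parabolicity provides $j$ such that $\capa(M\setminus\inte N,W)<\varepsilon$ for every $l>j$ and all sufficiently large $J$. Thus $\|N|W\|\le C(K)\varepsilon$.

Suppose that $W$ has a hyperbolic piece $P$. For each lift $\widetilde P\subset\widetilde N$, identify $\inte\widetilde P$ with hyperbolic space, and send each component of its complement to the corresponding parabolic point. To a singular simplex of $N$, lifted to $\widetilde N$, assign the sum over all $\widetilde P$ of the signed volumes spanned by the images of its vertices. The lifts $\widetilde P$ are arranged in a tree, so the four images are distinct for at most one of them. We obtain a cocycle bounded by the maximal volume $v_3$ of a hyperbolic simplex. It vanishes on simplices missing $W$. Evaluating it on a triangulation in which $P$ is a subcomplex gives $\operatorname{vol}(P)$, as in \cite[Chapter 6]{Th}. Hence $\operatorname{vol}(P)\le v_3C(K)\varepsilon$. For small $\varepsilon$ this contradicts the universal lower bound on hyperbolic volume.

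By Lemma \ref{l:cable}(a), $\pi_1(V_j)$ injects into every $\pi_1(V_l)$. This is impossible, since $Y$ is simply connected.
\end{proof}

\begin{prop}\label{p:red}
Either $M$ is listed in Theorem \ref{t:main}, or $M$ is an increasing union of solid tori with $\pi_1(M)\ne1$ and $\wM\cong\R^3$.
\end{prop}

\begin{proof}
By Proposition \ref{p:sc}, $\wM$ is $\Sp^3$ minus $q\ge1$ points. Suppose that $\pi_1(M)$ is finite. Its action extends to $\Sp^3$. The extension is free, because by Smith theory an orientation-preserving homeomorphism of $\Sp^3$ of prime order cannot have a finite nonempty fixed set. By elliptization, $M$ is as in (a).

Let $\pi_1(M)$ be infinite, and suppose that $q\ge2$. Let $D\subset\wM$ be the complement of small open balls around the punctures. Some deck transformation $\gamma$ fixes every end and moves $D$ into one of these balls. The other $q-1$ ends then lie in one component of $\wM\setminus\gamma D$, so $q=2$. If $S\subset D$ is a sphere separating the ends, the translates of the compact region between $S$ and $\gamma S$ cover $\wM$. This makes $M$ closed, contrary to our assumption.

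Thus $\wM\cong\R^3$ and $M$ is irreducible. Consider the exhaustion $(V_j)$ obtained after Corollary \ref{c:genus}. A sphere or a compressible torus in $\partial V_j$ bounds a compact region. That region is $V_j$, since the complement of $V_j$ is long. For large $j$ the domain $V_j$ lies in no ball, so it is then a solid torus. If this happens infinitely often, we are done.

Otherwise $\partial V_j$ consists of incompressible tori for all large $j$. Then $V_j$ and the components of $V_{j+1}\setminus\inte V_j$ are irreducible and $\pi_1$-injective. Their groups have polynomial growth by \cite{FLT}, and so are virtually nilpotent \cite{Gr}. Each is therefore $T^2\times[0,1]$ or the orientable interval bundle over the Klein bottle \cite{EM}. A component of $V_{j+1}\setminus\inte V_j$ meets both $\partial V_j$ and $\partial V_{j+1}$, so it is a product. Hence $M$ is $T^2\times\R$ or $\Kl$.
\end{proof}

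\subsection{Choice of scales}\label{ss:scales}
From here on, $M$ is as in the second alternative of Proposition \ref{p:red}. We must show that $M\cong\Sp^1\times\R^2$.

Fix a solid torus $V_0\subset M$ with essential core. Identify $\Gamma=\pi_1(M)$ with a subgroup of $\mathbb Q$ so that this core represents $1$. Let $\pi:\wM\to M$ be the projection and $F:\Heis\to\wM$ a lift of $f$. The \emph{lines} are the lifts to $\wM$ of the core of $V_0$. By Lemma \ref{l:long} applied to $F$, a continuum that contains an essential loop of $M$ has long preimage under $f$. Define $\nu$ by averaging over $V_0$. Since $F$ covers almost every point of $\wM$, we have $\nu(\Heis)=\infty$. Implicit constants may now depend on $f$, on $V_0$, and on constants fixed earlier.

A cover of $M$ with cyclic group is $\R^3$ or an increasing union of solid tori. In such a cover, the domain $V$ of Corollary \ref{c:genus} has connected boundary and embeds in $\Sp^3$. Consequently
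\begin{equation}\label{e:b1}
b_1(V)\le1+C(K)\capa(Z,D).
\end{equation}

\begin{lemma}\label{l:sup}
For every large $A$ there is a ball $B$ with $\nu(B)=A$ and $n(\lambda B,y)\lesssim A$ for all $y\in M$.
\end{lemma}

\begin{proof}
Let $\beta=2\lambda\lambda_0$. Choose $B$ with $\nu(B)=A$ and $\nu(2\beta B)\lesssim A$, and put $\psi=\psi_{\beta B}$. By (P) and (L3), there is $a\simeq A^{1/Q}$ such that $\psi_B>0$ and $\psi\le a$ on $V_0$, except on a set of small content. Some circle $\Sp^1\times\{*\}$ in $V_0=\Sp^1\times D^2$ avoids that set. The preimage of this circle is long and meets $2B$.

The function $u=\log_+(\psi/a)$ vanishes on the circle, and $\int_{\beta B}|\nabla(u\circ f)|^Q\lesssim1$ by \eqref{e:pull} and \eqref{e:psi}. So (L1) gives a constant $R$ such that no connected subset of $\{u\circ f\ge R\}$ joins $\lambda B$ to the complement of $2\lambda B$.

If $u(y)\le R$, then $n(\lambda B,y)\le(e^Ra)^Q$. Otherwise let $Y$ be the component of $\{u>R\}$ containing $y$. The components of $f^{-1}(Y)$ that meet $\lambda B$ lie in $2\lambda B$. By (Q1), $n(\lambda B,y)\le n(2\lambda B,y')\le\psi(y')^Q$ for all $y'\in Y$. Letting $y'\to\partial Y$ gives the same bound.
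\end{proof}

\begin{lemma}\label{l:rings}
There are $\Lambda>1$ and solid tori $V_k$, defined for large $k$ and exhausting $M$, such that, with $A_k=\Lambda^k$ and $E_k=M\setminus\inte V_k$,
\[
\capa(V_k,E_{k+1})\lesssim A_k^{-1}\lesssim\capa(V_0,E_k).
\]
\end{lemma}

\begin{proof}
Fix a connected, relatively compact, open set $D\supset V_0$. For large $A$ take $B$ from Lemma \ref{l:sup}. Let $Z(A)$ be the noncompact component of $M\setminus(D\cup f(2B))$. Its complement $\Omega(A)$ is connected. Multiplying $(1-\psi_B/(\psi_B)_{V_0})_+$ by a fixed cutoff and using (P), we get
\[
\capa(V_0,Z(A))\lesssim1/A.
\]
By (L3),  the sets $\Omega(A)$ exhaust $M$.

A long set $Z$ meeting the closure of $D\cup f(2B)$ satisfies $\capa(V_0,Z)\gtrsim1/A$. If $Z$ meets $\overline D$, this follows from (L3). If $Z$ meets $f(\overline{2B})$, it follows from (L1) on $3B$, together with \eqref{e:pull} and Lemma \ref{l:sup}. The bound applies to $Z(A)$ itself, and to every long set not contained in $Z(A)$.

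Let $A'=\Lambda^{1/2}A$, and take $u$ admissible for $(V_0,Z(A'))$ with $\E(u)\lesssim1/A'$. The noncompact component $Y$ of $\{u\ge\frac12\}$ has $\capa(V_0,Y)\lesssim1/A'$. If $\Lambda$ is large, it follows that $Y\subset Z(A)$. The test function $(2u-1)\mathbf 1_Y$ then shows
\[
\capa(\overline{\Omega(A)},Z(A'))\lesssim1/A'.
\]
Corollary \ref{c:genus} gives a domain $V_k$, bounded by spheres and tori, with $\overline{\Omega(A_k)}\subset\inte V_k$ and $V_k\subset\Omega(\Lambda^{1/2}A_k)$. It is a solid torus, since it contains $V_0$ and $M$ has no incompressible torus. Both inequalities follow from these inclusions.
\end{proof}

We write $T_k=\partial V_k$, and call $W_k=V_{k+1}\setminus\inte V_k$ the $k$th \emph{layer}. Fix smooth functions $\zeta_k$, equal to $0$ on $V_k$ and to $1$ on $E_{k+1}$, with $\E(\zeta_k)\lesssim A_k^{-1}$.

\subsection{Lifting a curve}\label{ss:lifts}
Let $L$ be a large constant, to be fixed in the next lemma. For each large \emph{scale} $k$, put $A=LA_k$ and choose a ball $B$, of radius $r$, as in Lemma \ref{l:sup}. Let $\widetilde\psi$ be the function $\psi_{2B}$ formed with $F$ in place of $f$. Define
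\[
\Psi:\wM\to\ell^Q(\Gamma),\qquad\Psi(\tilde y)=\big(\widetilde\psi(\gamma\tilde y)\big)_{\gamma\in\Gamma},
\]
and
\[
h(y)=\Big(\sum_{\pi(\tilde y)=y}|\nabla\widetilde\psi(\tilde y)|^Q\Big)^{1/Q}.
\]
The map $\Psi$ is equivariant for the shift action of $\Gamma$, it has the weak upper gradient $h\circ\pi$, and
\[
\|\Psi\|^Q\lesssim A,\qquad\int_Mh^Q\lesssim1.
\]

Fix a bounded Borel set $\mathcal V\subset\wM$ that projects bijectively onto $V_0$. For $y\in V_0$ let $\tilde y\in\mathcal V$ be its lift. The \emph{label} of $x\in f^{-1}(y)$ is the element $\gamma\in\Gamma$ with $F(x)=\gamma\tilde y$.

\begin{lemma}\label{l:curve}
One can choose $L$ so that the following holds for all large $k$. If $G\subset V_0$ is measurable and $|G|\ge|V_0|/2$, then there is a curve $c:[0,1]\to M$ from a point $y\in G$ to $T_{k+20}$ such that:
\begin{enumerate}[\rm(a)]
\item The set $f^{-1}(y)\cap2B$ has at least $A/2$ points, none of them a branch point. All but $A/100$ of them are initial points of \emph{short lifts} of $c$, that is, of lifts $\alpha$ with $d(\alpha(s),\alpha(t))\le r|s-t|^{1-1/Q}$.
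\item The number of these points with label in any given unit interval is $\lesssim A^{1-1/Q}$.
\item Along the lift $\tilde c$ of $c$ to $\wM$ from $\tilde y$, we have $\|\Psi-\Psi(\tilde y)\|\le A^{1/Q}/40$.
\item The curve $c$ crosses each of the layers $W_k,\dots,W_{k+19}$ at most $J\lesssim1$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $L$. By (P), $n(2B,y)\ge\psi_B(y)^Q\ge A/2$ for $y\in V_0$ outside a set of measure $o(1)$. Summing (P) over the translates of $\mathcal V$ gives
\[
\int_{V_0}\sum_{\gamma\in\Gamma}\big|\widetilde\psi((\gamma+1)\tilde y)-\widetilde\psi(\gamma\tilde y)\big|^Q\,dy\lesssim1 .
\]
So there is a compact set $G'\subset G$ with $|G'|\ge|V_0|/4$ which contains no branch value, and on which $n(2B,y)\ge A/2$ and the integrand is $\lesssim1$. For $y\in G'$, H\"older's inequality gives
\[
\sum_{\gamma\in\Gamma}\big|\widetilde\psi((\gamma+1)\tilde y)^Q-\widetilde\psi(\gamma\tilde y)^Q\big|\lesssim A^{1-1/Q}.
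\]
Telescoping along each coset of $\Z$ proves (b).

By (P) and a fixed cutoff, $\capa(G',E_{k+20})\gtrsim\capa(V_0,E_{k+20})$. Hence the curves from $G'$ to $T_{k+20}$ have modulus $\gtrsim A_k^{-1}$. Put
\[
\rho(y)=\Big(\sum_{x\in f^{-1}(y)\cap3B}\ell[D_Hf(x)]^{-Q}\Big)^{1/Q},\qquad
\rho_*=\frac\rho r+h+A_k^{1/Q}\sum_{j=k}^{k+19}|\nabla\zeta_j| .
\]
The area formula gives $\int\rho_*^Q\lesssim1$. So one of these curves, $c$, is exceptional neither for (Q3) nor for the upper gradient of $\Psi$, and satisfies
\[
\int_c\rho_*\lesssim A_k^{1/Q}=(A/L)^{1/Q}.
\]
This gives (d), and also (c) if $L$ is large.

Parametrize $c$ on $[0,1]$ proportionally to $\int(\rho+\varepsilon)\,ds$, with $\varepsilon$ small. By (Q3), the sum over $x\in f^{-1}(y)\cap2B$ of the integrals $\int_{\{\alpha_x\in3B\}}|\alpha_x'|^Q$ is $\lesssim r^QA/L$. For large $L$, all but $A/100$ of these integrals are less than $r^Q$. The corresponding lifts stay in $3B$, are defined on $[0,1]$, and are short by H\"older's inequality.
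\end{proof}

By Lemma \ref{l:sup}, the functions $\zeta_j\circ f$ with $k-1\le j\le k+20$ have bounded energy on $\lambda B$. The sets $f^{-1}(V_j)$ and $f^{-1}(E_{j+1})$ are long. So (L2) provides $\delta\in(0,1/\lambda)$, independent of $k$, such that for these $j$
\begin{equation}\label{e:sep}
f(B(x,\lambda\delta r))\text{ never meets both $V_j$ and $E_{j+1}$}\qquad(x\in3B).
\end{equation}

By Arzel\`a--Ascoli and scale invariance, the short lifts fall into boundedly many \emph{clusters}, in each of which any two lifts are uniformly closer than $\delta r/2$. Two lifts $\alpha,\alpha'$ in one cluster define a continuous family of loops
\begin{equation}\label{e:loops}
\sigma_s=f\big([\alpha(s),\alpha'(s)]\big),\qquad0\le s\le1,
\end{equation}
where the brackets denote the affine segment. The loop $\sigma_s$ is based at $c(s)$. Its class in $\Gamma$ is the difference of the labels of $\alpha'(0)$ and $\alpha(0)$.

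\begin{prop}\label{p:layers}
For large $k$, all but at most one of the layers $W_{k+1},\dots,W_{k+18}$ are products, and an exceptional one is a cable space. If there is an exceptional layer, then loops \eqref{e:loops} of nonzero class in $\Gamma$, taken along a subarc of $c$ crossing $V_{k+20}\setminus\inte V_k$, are homotopic in $E_{k-1}$ to a power of its fiber.
\end{prop}

\begin{proof}
Some cluster has $\gtrsim A$ members. By Lemma \ref{l:curve}(b), two of them have different labels. Take a subarc of $c$ that runs from $T_k$ to $T_{k+20}$ between these tori. By \eqref{e:sep}, the corresponding loops form a singular annulus in $E_{k-1}$ going from $\inte V_{k+1}$ to $\inte E_{k+19}$.

The tori $T_{k+1}$ and $T_{k+19}$ are incompressible in $E_{k-1}$. After making the annulus transverse to them and removing inessential circles of intersection, we obtain an annulus crossing $V_{k+19}\setminus\inte V_{k+1}$. Lemma \ref{l:cable}(b) applies to it. It remains to recall that incompressible tori in a product or a cable space are boundary parallel.
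\end{proof}

We have to show that only finitely many layers are cable spaces. The argument depends on the multiplicity of $F$.

\begin{definition}
Let $m\ge1$. Call a point of $f^{-1}(y)\cap2B$ \emph{heavy} if at least $m$ points of this set have its label. The scale $k$ is \emph{$m$-collapsed} if the set of $y\in V_0$ with at least $A/4$ heavy points has measure at least $|V_0|/2$.
\end{definition}

\subsection{The noncollapsed case}\label{ss:noncoll}

\begin{lemma}\label{l:transl}
Let $\widehat P\to P$ be a regular cover of a domain $P\subset M$. For $i=1,2$ let $B_i$ be a ball with $f(\lambda B_i)\subset P$ and $n(\lambda B_i,\cdot)\le A$, and let $F_i:\lambda B_i\to\widehat P$ be a lift of $f$. Then at most $C(K)A$ deck transformations $g$ satisfy $gF_1(B_1)\cap F_2(B_2)\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $Y=F_2(B_2)$. Let $\zeta=\min\{1,\psi_{B_2}\}$, formed with $F_2$, and put $u_g=\zeta\circ g\circ F_1$. At any point, at most $A$ of the functions $u_g$ are nonzero. By \eqref{e:pull} and \eqref{e:psi},
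\[
\sum_g\int_{\lambda B_1}|\nabla u_g|^Q\le C(K)A.
\]
So, with at most $C(K)A$ exceptions, $u_g$ vanishes on half of $2B_1$ and has energy below the threshold in (L1). For such $g$, no connected subset of $\{u_g=1\}$ joins $B_1$ to the complement of $2B_1$.

If in addition $gF_1(B_1)$ meets $Y$, then a component of $(gF_1)^{-1}(Y)$ lies in $2B_1$, and (Q1) gives $Y\subset gF_1(2B_1)$. A given point of $Y$ lies in $gF_1(2B_1)$ for at most $A$ elements $g$.
\end{proof}

\begin{prop}\label{p:noncoll}
Suppose that, for some $m$, only finitely many scales are $m$-collapsed. Then only finitely many layers are cable spaces.
\end{prop}

\begin{proof}
Constants may depend on $m$ here. Suppose that $W_i$ and $W_j$ are consecutive cable layers, with $i<j$ and $i$ large. Then $j-i\ge18$, and $N=V_j\setminus\inte V_{i+1}$ is a product.

Let $\mathbf m\in H_1(N)$ be the meridian of $V_j$, and let $\mathbf l\in H_1(N)$ be the fiber of $W_j$, a longitude. We orient $\mathbf l$ so that its class $\tau\in\Gamma$ is positive. The fiber of $W_i$ is $p\mathbf l+q\mathbf m$, with $p\ge2$ and $\gcd(p,q)=1$. The element $p\tau$ generates $\pi_1(V_i)$, which contains $1$. So $p\tau\le1$, and
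\begin{equation}\label{e:gap}
|q/p|\ge1/p\ge\tau .
\end{equation}

\emph{One homology class at each scale.}
Let $i-1\le k\le j-18$. Apply Lemma \ref{l:curve}, with $G$ the set of $y$ having fewer than $A/4$ heavy points. At least $A/8$ short lifts start at points that are not heavy. So one cluster contains $\gtrsim A_k$ such lifts, and they have $\gtrsim A_k$ distinct labels.

By \eqref{e:sep}, loops \eqref{e:loops} based on $T_{k+10}$ lie in $N$. Hence all differences of these labels belong to $\tau\Z$. By Lemma \ref{l:curve}(b), the labels span an interval of length $\gtrsim A_k^{1/Q}$.

Take two of these lifts with extreme labels, and restrict the family \eqref{e:loops} to a subarc of $c$ crossing $V_{k+20}\setminus\inte V_k$. Products and cable spaces are real homology products, so $H_1(E_{i-2};\R)=H_1(N;\R)$. The loops therefore have a common class $v_k=a_k\mathbf l+b_k\mathbf m$, with integer coefficients, and
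\begin{equation}\label{e:long}
|a_k|\gtrsim A_k,\qquad\tau|a_k|\gtrsim A_k^{1/Q}.
\end{equation}
By Proposition \ref{p:layers}, the slope $b_k/a_k$ equals $q/p$ for $k=i-1$ and equals $0$ for $k=j-18$.

\emph{Comparison of adjacent scales.}
We claim that for $i-1\le k<j-18$,
\begin{equation}\label{e:det}
|a_kb_{k+1}-a_{k+1}b_k|\lesssim A_k .
\end{equation}
Assume that the determinant is nonzero. Let $P=\inte V_{k+15}\setminus V_{k+5}\subset N$. Its universal cover is $\R^2\times(0,1)$, with deck group $H_1(N)=\Z^2$.

Restrict the loops at scale $k$ further, to a subarc running from $T_{k+6}$ to $T_{k+14}$ between these tori. By \eqref{e:sep} they form an annulus in $P$ from $\inte V_{k+7}$ to $\inte E_{k+13}$. Cut it along $c$ and lift it to a singular square $R$ in the universal cover. At scale $k+1$ take a loop based on $T_{k+10}$. It lies in $W_{k+9}\cup W_{k+10}$. Lift it to an arc $\sigma$.

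The strip $\bigcup_{a\in\Z}(R+av_k)$ stays at bounded distance from $\R v_k\times(0,1)$. Its two edges lie on opposite sides of the lift of $W_{k+9}\cup W_{k+10}$. For each $g\in\Z^2$, it therefore has intersection number $\pm1$ with the curve $g+\bigcup_{b\in\Z}(\sigma+bv_{k+1})$. So the set
\[
\{g\in\Z^2:(g+\sigma)\cap R\ne\emptyset\}
\]
meets every coset of $\Z v_k+\Z v_{k+1}$. Its cardinality is thus at least the left side of \eqref{e:det}.

On the other hand, the lifts are short, so $R$ can be cut into boundedly many pieces, each lying in the lifted image of a ball of radius $\delta r$ centered on one of the two lifts. The arc $\sigma$ lies in one such image at scale $k+1$. By \eqref{e:sep} and Lemma \ref{l:sup}, Lemma \ref{l:transl} applies to these balls. This proves \eqref{e:det}.

\emph{Conclusion.}
By \eqref{e:long} and \eqref{e:det}, consecutive slopes differ by $\lesssim\tau A_k^{-1/Q}$. Summing the geometric series gives $|q/p|\lesssim\tau A_i^{-1/Q}$. For large $i$ this contradicts \eqref{e:gap}.
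\end{proof}

\subsection{The collapsed case}\label{ss:coll}
In this subsection the implicit constants do not depend on $m$.

\begin{lemma}\label{l:wrap}
There is $m_1$ with the following property. If $m\ge m_1$ and a large scale $k$ is $m$-collapsed, then there are a domain $U\Subset\wM$ and a compactly supported test function $\zeta$ on $\wM$ such that:
\begin{enumerate}[\rm(a)]
\item $\zeta=1$ on $U$, $\zeta=0$ on $\pi^{-1}(V_0)$, and $\E(\zeta)\lesssim1/m$;
\item if $j\in\{k+5,k+15\}$ and $P=W_{j-1}\cup W_j\cup W_{j+1}$ is a product, then $U\cap\pi^{-1}(P)$ contains a loop that is essential in $\pi^{-1}(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: almost periods.}
Apply Lemma \ref{l:curve}, with $G$ the set of $y$ having at least $A/4$ heavy points. Put $\Psi_0=\Psi(\tilde y)$ and
\[
S=\{s\in\Gamma:\|\Psi_0(\cdot+s)-\Psi_0\|\le A^{1/Q}/5\}.
\]
Give $\gamma\in\Gamma$ the weight $\Psi_0(\gamma)^Q$. The total weight is $\lesssim A$. The set $H$ of elements of weight at least $m$ has total weight at least $A/4$. The set $H'$ of elements of weight at least $2^{-Q}m$ has $\lesssim A/m$ members.

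For $s\in S$, the elements $\gamma\in H$ with $\gamma+s\notin H'$ have total weight at most $(2/5)^QA\le A/8$. So those with $\gamma+s\in H'$ have total weight at least $A/8$. Summing over $s$ gives $(A/8)\#S\lesssim A\,\#H'$, that is,
\begin{equation}\label{e:S}
\#S\lesssim A/m .
\end{equation}

Let $\omega=40A^{-1/Q}\|\Psi-\Psi_0\|$. Then $\omega\le1$ on $\tilde c$, and $|\nabla\omega|\le40A^{-1/Q}h\circ\pi$. The set $\{\omega\le4\}$ is compact: at each of its points, some coordinate of $\Psi$ in the finite support of $\Psi_0$ is positive. If this set meets its translate by $s$, then $s\in S$. In particular, $\pi$ is at most $\#S$-to-one on it.

Take a subarc of $\tilde c$ whose projection crosses $V_{k+20}\setminus\inte V_k$. Let $U$ be the component of $\{\omega<3\}\setminus\pi^{-1}(V_{k-1})$ that contains this subarc. Put
\[
\zeta=\min\{\zeta_{k-2}\circ\pi,\,(4-\omega)_+\}_+ .
\]
Then $\E(\zeta)\lesssim\#S/A$, and (a) follows from \eqref{e:S}.

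\emph{Step 2: an array of tubes.}
Suppose that (b) fails for $P$. A smaller subarc $e\subset U$ crosses one component $\widehat P\cong\Sp^1\times\R\times[0,1]$ of $\pi^{-1}(P)$. Let $Y_0$ be the component of $\{\omega\le2\}\cap\widehat P$ containing $e$. Enlarge it slightly to a compact connected smooth relative neighborhood $Y\subset U\cap\widehat P$, transverse to the lifts of $\partial W_j$ and of a middle torus of $W_j$. Since $Y$ contains no essential loop, it lifts homeomorphically to the universal cover $\R^2\times[0,1]$ of $P$. We keep the names $Y$ and $e$ for the lifts.

Write $\pi_1(V_j)=\tau\Z$ with $\tau>0$, and let $n$ be so large that $n\tau>\max S$. Choose a maximal set $\mathcal L\subset\tau\Z/n\tau\Z$ in which no two distinct elements differ by an element of $S$. Then
\[
\#\mathcal L\ge n/\#S.
\]
Let $\widetilde{\mathcal L}\subset\pi_1(P)=\Z^2$ be the preimage of $\mathcal L$. The translates $g+Y$ with $g\in\widetilde{\mathcal L}$ are pairwise disjoint.

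Let $\widetilde W_j\cong\R^2\times[0,1]$ be the lift of $W_j$. For each component of each set $(g+Y)\cap\widetilde W_j$, form its \emph{filling} by adding the bounded components of its complement in $\widetilde W_j$. Two fillings are disjoint or nested. Call the maximal ones \emph{holes}. A hole and its complement are both connected, and $\widetilde W_j$ is simply connected, so the frontier of a hole is connected. It follows that the complement of the relative interiors of the holes is connected.

For a given point $x$, a hole contains at most one of the points $g+x$ with $g\in\widetilde{\mathcal L}$. Indeed, write the hole as $g_0+\Phi$, where $\Phi$ is the filling of a component of $Y\cap\widetilde W_j$. If it contains $g+x$ and $g'+x$ with $g\ne g'$, then $g+\Phi$ meets $g'+\Phi$. These two fillings are then nested, which is impossible for distinct translates of a compact set.

\emph{Step 3: counting linking numbers.}
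Let $M_n$ be the cover of $M$ with group $n\tau\Z$. It contains the $n$-fold cover $P_n$ of $P$ onto which $\widehat P$ projects. The arcs $g+e$ project to arcs $e_\gamma\subset P_n$, indexed by $\gamma\in\mathcal L$. Let $D\subset P_n$ be the image of the complement in $\widetilde W_j$ of the relative interiors of the holes, and put
\[
Z=(M_n\setminus\inte P_n)\cup\bigcup_{\gamma\in\mathcal L}e_\gamma .
\]
Then $D$ is a continuum, and $Z$ is connected and noncompact.

On $P_n$ consider the function that equals the corresponding translate of $(\omega-1)_+$ on each copy of $Y_0$, and equals $1$ elsewhere. Its minimum with the lifts of $\zeta_{j-1}$ and $1-\zeta_{j+1}$, extended by zero, shows that $\capa(Z,D)\lesssim n/A$. By \eqref{e:b1} there is a compact domain $V\supset D$, disjoint from $Z$, with
\[
b_1(V)\le1+Cn/A.
\]

Let $T\subset P_n$ be the lift of the middle torus. Its intersections with the images of the holes are $2$-chains $\Theta_1,\dots,\Theta_u$ whose boundaries lie in $D$. Consider the matrix $I$ of intersection numbers $e_\gamma\cdot\Theta_a$. Each row has sum $\pm1$, and so is nonzero. A nonzero entry requires a subarc of $e_\gamma$ that crosses the layer inside the corresponding hole. There are at most $J$ crossing subarcs in $e$, so by the end of Step 2 each column has at most $J$ nonzero entries. A maximal independent set of columns must have a nonzero entry in every row. Hence
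\[
\operatorname{rank}I\ge\#\mathcal L/J.
\]

Suppose now that a linear combination of the $\Theta_a$ has boundary null-homologous in $V$. Complete it by a chain in $V$ to a $2$-cycle, which bounds because $H_2(M_n)=0$. Any two arcs $e_\gamma$ close up to a loop in $Z$ along paths outside $\inte P_n$. So the combination has the same intersection number with all the $e_\gamma$. This shows that $\operatorname{rank}I\le b_1(V)+1$.

Thus $n/(J\,\#S)\le2+Cn/A$. Letting $n\to\infty$, we obtain $\#S\gtrsim A$. This contradicts \eqref{e:S} if $m_1$ is large.
\end{proof}

\begin{lemma}\label{l:nocable}
There is $m_2$ such that, if a large scale $k$ is $m_2$-collapsed, then $W_{k+10}$ is a product.
\end{lemma}

\begin{proof}
Otherwise $W_{k+10}$ is a cable space, and by Proposition \ref{p:layers} we may use Lemma \ref{l:wrap}(b) for both values of $j$. So $U$ contains a nonzero power of a meridian of a lift of $V_{k+5}$, and likewise for $V_{k+15}$. Each of these loops links exactly the lines contained in the respective lift. The numbers of such lines are the indices of $\Z$ in $\pi_1(V_{k+5})$ and $\pi_1(V_{k+15})$, which are different. Hence the two loops are linearly independent in $H_1(\wM\setminus\pi^{-1}(V_0);\R)$.

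Apply \eqref{e:b1} in $\wM$, with $D=\overline U$ and with $Z$ the noncompact component of $\{\zeta=0\}$. This component contains $\pi^{-1}(V_0)$. For large $m_2$, both loops lie in a domain $V$ with $b_1(V)\le1$ that misses $\pi^{-1}(V_0)$. This is a contradiction.
\end{proof}

\begin{prop}\label{p:coll}
There is $m_3$ such that, if one sufficiently large scale is $m_3$-collapsed, then only finitely many layers are cable spaces.
\end{prop}

\begin{proof}
Fix $U$ and $\zeta$ from Lemma \ref{l:wrap} at that scale. Part (b) of the lemma applies for at least one value of $j$, so $U$ contains a loop linking a line. We show that every sufficiently large scale $k$, with its data $A$, $B$ and $\widetilde\psi$, is $m_2$-collapsed.

Let $\mathcal N=\{\gamma\in\Gamma:F(4B)\cap\gamma U\ne\emptyset\}$. For $\gamma\in\mathcal N$ choose $x\in4B$ with $F(x)\in\gamma U$, and put $\Delta=\dist(x,f^{-1}(V_0))\le5r$. The component of $F^{-1}(\gamma U)$ containing $x$ leaves $B(x,\Delta/2)$. Otherwise it would cover $\gamma U$ with finite multiplicity. A power of the linking loop would then lift to a closed loop in this ball, and so would be contractible in the complement of the lines.

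Since $f^{-1}(V_0)$ is long, (L1) on $B(x,2\Delta)$ gives
\[
\int_{\lambda B}|\nabla(\zeta\circ\gamma^{-1}\circ F)|^Q\gtrsim1.
\]
Sum over $\gamma$, and use \eqref{e:pull} and Lemma \ref{l:sup}. We get
\[
\#\mathcal N\lesssim A\,\E(\zeta)\lesssim A/m_3,
\]
with constants independent of $U$. Choose $m_3$ so large that $m_2\#\mathcal N\le A/8$.

For $\gamma\notin\mathcal N$, the function $\widetilde\psi$ vanishes on $\gamma U$. Summing (P) over translates gives
\[
\sum_{\gamma\notin\mathcal N}\int_{\gamma\mathcal V}\widetilde\psi^{\,Q}\le C(U),
\]
with $C(U)$ independent of $k$. So for large $k$ and most $y\in V_0$, the set $f^{-1}(y)\cap2B$ has at least $A/2$ points, and at most $A/8$ of them have labels outside $\mathcal N$. At most $m_2\#\mathcal N\le A/8$ of the others fail to be heavy for the threshold $m_2$. Hence $k$ is $m_2$-collapsed, and Lemma \ref{l:nocable} finishes the proof.
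\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{t:main}]
A closed manifold is tame, and the growth bound for it is the theorem of \cite{FLT}. Let $M$ be open. By Proposition \ref{p:red}, we may assume that $M$ is as in \S\ref{ss:scales}. If infinitely many scales are $m_3$-collapsed, we apply Proposition \ref{p:coll}. Otherwise we apply Proposition \ref{p:noncoll}. In both cases all but finitely many layers are products, so $M\cong\Sp^1\times\R^2$.

The manifolds in (a) and (b) are tame, and their groups are finitely generated, of growth rate at most $2$. Those in (b) are elliptic by Example \ref{ex:quot}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:eucl}]
For necessity, repeat Sections \ref{s:prelim} and \ref{s:main} with $\R^3$ in place of $\Heis$ and with $Q=3$. The facts (Q1)--(Q3), with the usual Jacobian, are classical \cite{Ri93}. The growth theorem needed in Proposition \ref{p:red} is in \cite{PR}. The contact structure entered only in the bound $O(s_i^Q)$ in Step 4 of Proposition \ref{p:vol}, and for $Q=3$ that bound is immediate.

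Conversely, the manifolds in (b) carry complete flat metrics. A manifold in (a) is locally isometrically covered by $\Sp^3$ minus a finite set, which receives a nonconstant quasiregular mapping from $\R^3$ by \cite{Ri85}.
\end{proof}

\appendix

\section{Two lemmas on singular chains}\label{app}

\begin{lemma}\label{l:whitney}
Let $\Omega\subset\Heis$ be open and bounded. Let $\varrho:\Omega\to(0,\infty)$ be $1$-Lipschitz, with $B(x,\varrho(x))\subset\Omega$ for all $x$. Then there are:
\begin{itemize}
\item balls $B_i=B(x_i,\varrho(x_i)/100)$ such that the balls $20B_i$ have bounded overlap;
\item a subordinate smooth partition of unity $(\varphi_i)$ on $\Omega$, where $\varphi_i$ has bounded first derivatives once $B_i$ is translated and dilated to the unit ball;
\item a locally finite real cycle $z=\sum c_\sigma\sigma$, representing the fundamental class of $\Omega$, with bounded coefficients, in which each $\sigma$ is the affine simplex spanned by the centers of four balls $B_i$ with a common point.
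\end{itemize}
All bounds are absolute.
\end{lemma}

\begin{proof}
Take a maximal disjoint family of balls $B(x_i,\varrho(x_i)/1000)$. The balls $\frac12B_i$ then cover $\Omega$, and the first two assertions are standard.

Let $\Phi=(\varphi_i)$ be the resulting proper map from $\Omega$ to the nerve of $(B_i)$. For a simplex $\sigma=(i_0<\dots<i_3)$ of the nerve, put
\[
c_\sigma=6\int_\Omega\sum_{a=0}^3(-1)^a\varphi_{i_a}\,d\varphi_{i_0}\wedge\dots\wedge\widehat{d\varphi_{i_a}}\wedge\dots\wedge d\varphi_{i_3}.
\]
The integrand is the pullback of the Whitney form of $\sigma$. The integral is unchanged when $B_{i_0}$ is normalized to the unit ball, so it is bounded. Whitney forms define a cochain map that is a right inverse to integration over simplices \cite[IV.27]{Wh}. Hence $\sum c_\sigma\sigma$ is a cycle representing $\Phi_*[\Omega]$.

Map the nerve to $\Omega$, affinely on each simplex, by $i\mapsto x_i$. The composition with $\Phi$ sends $x$ to $\sum\varphi_i(x)x_i$, which lies in the convex ball $B(x,\varrho(x)/50)$. It is therefore properly homotopic to the identity, and the image cycle represents $[\Omega]$.
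\end{proof}

A $3$-chain $c$ in an oriented $3$-manifold has a local degree $\deg(c,y)\in\R$ at each interior point $y$ outside the support of $\partial c$.

\begin{lemma}\label{l:close}
Let $N$ be a compact oriented Riemannian $3$-manifold, $W\subset\inte N$ a compact connected smooth domain, and $W''$ a neighborhood of $W$. Let $c_j$ be real singular $3$-chains in $N$ with $\partial c_j=b_j+e_j$. Assume that:
\begin{itemize}
\item the simplices of $e_j$ miss $W''$;
\item the simplices of $b_j$ are uniformly Lipschitz, and $\|b_j\|_1\to0$;
\item the mean of $\deg(c_j,\cdot)$ over $W$ tends to $1$.
\end{itemize}
Then $\|N|W\|\le\liminf\|c_j\|_1$.
\end{lemma}

\begin{proof}
Fix a fine smooth triangulation of $N$, and a subcomplex $P$ that misses $W$ and contains all simplices near $N\setminus W''$. Subdivide the given Lipschitz simplices and their faces barycentrically a fixed number of times, and move each new vertex to a vertex of the triangulation at which it has maximal barycentric coordinate. This simplicial approximation gives a chain map $T$ into the ordered simplicial chains, and a chain homotopy $H$ with $\partial H+H\partial=T-\mathrm{id}$. Both send a simplex to a sum of boundedly many uniformly Lipschitz simplices close to it.

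Since $\partial b_j=-\partial e_j$, the chain $H\partial b_j$ lies in $P$. So $Tb_j\equiv\partial(c_j+Hb_j)$ modulo chains in $P$. Thus $Tb_j$ is a boundary in the relative simplicial chain complex, which is finite-dimensional in each degree. We can therefore write $Tb_j\equiv\partial a_j$, with $a_j$ simplicial and $\|a_j\|_1\le C\|b_j\|_1$.

The chain $c_j+Hb_j-a_j$ is a cycle relative to $N\setminus W$, so its local degree is constant on $W$. Both the norm and the volume of $Hb_j-a_j$ tend to $0$. Hence this constant tends to $1$, and the norm of the cycle is $\|c_j\|_1+o(1)$.
\end{proof}

\end{document}
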